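\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title[Scattered and Perfect Subsets]{On Scattered and Perfect Subsets of Sets with Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

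\begin{abstract}
A closed set of positive measure has a perfect subset, and hence countable closed subsets of all Cantor--Bendixson ranks. We prove that in reverse mathematics the first fact cannot be recovered from the second. There is an $\omega$-model of $\RCA$ in which every positive tree has subtrees of every computable rank, while some computable positive tree has no perfect subtree. In particular, the principle $\PP^-$ of Barmpalias and Wang does not imply $\PP$. We also obtain a strictly increasing transfinite hierarchy of principles between $\WWKL$ and $\WKL$. The proof combines an iterated forcing with concentration of measure.
\end{abstract}

\maketitle

\section{Introduction}

A closed subset of Cantor space with positive measure has a member, and it even has a perfect subset. Chong, Li, Wang and Yang \cite{CLWY} began to study the distance between these two facts. They proved a cone avoidance theorem for perfect subsets, and asked whether $\WWKL$ proves that such subsets exist. Barmpalias and Wang \cite{BW} showed that it does not (see also Hirschfeldt, Jockusch and Schupp \cite{HJS}). They considered the following principles.
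\begin{itemize}
\item[$\PP^+$:] Every positive tree has a positive perfect subtree.
\item[$\PP$:] Every positive tree has a perfect subtree.
\item[$\PP^-$:] Every positive tree has an infinite sequence of distinct paths.
\end{itemize}
Over $\RCA$ these form a chain
$$
\WKL \to \PP^+ \to \PP \to \PP^- \to \WWKL .
$$
The first, second and fourth implications are shown to be strict in \cite{BW}; see Greenberg, Miller and Nies \cite{GMN} for closely related independent work. The third was left undecided. The nearest result is due to Barmpalias and Zhang \cite{BZ}. They built a tree of bounded randomness deficiency with infinitely many paths, from which no perfect tree of random paths can be computed with computably bounded use.

We show that the third implication is strict, and that the gap is transfinite. For a computable ordinal $\alpha$, let $\PP_\alpha$ state that every positive tree contains an \emph{$\alpha$-tree}. This is a tree whose paths form a countable closed set with a unique point of rank $\alpha$, given together with labels that exhibit the ranks (see Section \ref{s:comp}). Thus $\PP_0$ is $\WWKL$, and $\PP_1$ asks for a convergent sequence of distinct paths together with its limit, so it implies $\PP^-$.

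\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item There is an $\omega$-model of $\RCA$ in which $\PP_\alpha$ holds for every computable $\alpha$ and $\PP$ fails. In particular, $\RCA+\PP^-$ does not prove $\PP$.
\item For every computable ordinal $\delta=\omega^\gamma$ with $\gamma\geq 1$, there is an $\omega$-model of $\RCA$ in which $\PP_\alpha$ holds for all $\alpha<\delta$ and $\PP_\delta$ fails.
\end{enumerate}
\end{theorem}

The main difficulty is iteration. One weak solution of $\PP^-$ is not enough, because the next instance may be computed from that solution and combined with it, whereas the tree without a perfect subtree is fixed at the outset. We therefore treat any finite number of applications as a single game with alternating quantifiers. In Section \ref{s:comp} we remove the quantifiers one at a time, at a controlled cost in rank. The models are built in Section \ref{s:rm}. The cost in rank prevents us from separating $\PP_\alpha$ from $\PP_{\alpha+1}$ for $\alpha\geq1$, and this is among the questions in Section \ref{s:q}.

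Our forcing descends from that of \cite{CLWY}, which uses finite trees with high density at the leaves. The idea of intersecting reservoirs that belong to many different tests comes from Liu \cite{Liu}, and small hitting sets are used against tree functionals in \cite{BW,BZ}. The concentration argument in Lemma \ref{lem:amplify} was suggested by Frankl's bounds on multiply intersecting families, although it needs only the Poincar\'e inequality on a torus.

We write $[\sigma]$ for the cylinder of a string $\sigma$, $[T]$ for the set of paths of a tree $T$, and $\mu_\sigma$ for Lebesgue measure conditioned on $[\sigma]$. The \emph{density} of $T$ at $\sigma$ is $\mu_\sigma([T])$. A tree is \emph{positive} if $\mu([T])>0$, and \emph{pruned} if it is nonempty and has no leaves. A \emph{tree above $\tau$} is a set of extensions of $\tau$ that contains $\tau$ and is closed under initial segments of length at least $|\tau|$. A finite subtree $F$ of $T$ is an \emph{initial segment} of $T$ if each node of $T$ lies in $F$ or extends a leaf of $F$. General background can be found in \cite{DH} and \cite{Simpson}.

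\section{The Computability of Scattered Subsets of Positive Sets}\label{s:comp}

We first describe the trees to be built. Their labels come from computable well-orders, whose elements we identify with ordinals. A \emph{slot} is a pair $s=(\tau,\alpha)$ of a string and a label; the well-order containing $\alpha$ is part of the data. A \emph{labelled tree on $s$} is a tree above $\tau$ with a label on each node, such that
\begin{itemize}
\item $\tau$ has label $\alpha$;
\item each node has exactly one immediate successor with the same label;
\item the other immediate successor, if present, has a smaller label.
\end{itemize}
So each node $\sigma$ starts a unique path of constant label, its \emph{main line}. The tree is \emph{full} if, for each node $\sigma$ and each $\gamma$ below the label of $\sigma$, infinitely many nodes on the main line of $\sigma$ have an immediate successor labelled $\gamma$. An \emph{$\alpha$-tree} is a full labelled tree on $(\emptyset,\alpha)$. By induction, a path of an $\alpha$-tree whose label is eventually $\gamma$ has Cantor--Bendixson rank $\gamma$.

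The trees to be avoided form a wider class. Let $\delta$ be a countable ordinal, and fix a coding of the ordinals $\leq\delta$ by natural numbers. A \emph{$\delta$-ranked tree} is a pruned tree $K$ with labels $\leq\delta$, whose root has label $\delta$, and which has the following property. If $\gamma$ is below the label of $\sigma\in K$ and $t\in\omega$, then some level of $K$ contains $t$ extensions of $\sigma$ with labels $\geq\gamma$. Every $\delta$-tree is $\delta$-ranked. So is every perfect tree, when all its nodes are labelled $\delta$. A functional outputs $K$ by telling, for each string, whether it is in $K$ and what its label is. The oracles on which a given functional outputs a $\delta$-ranked subtree of a given tree form a countable intersection of open sets.

For each $e$, wait until the $e$-th c.e.\ family of clopen sets lists a set of measure below $2^{-e-2}$, and remove the first such set from $2^\omega$. What remains is $[T_0]$ for a computable positive tree $T_0$, which is fixed from now on. It has the following property.
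\begin{equation}\label{eq:T0}
\parbox{0.8\textwidth}{Every c.e.\ family of clopen sets with members of arbitrarily small measure has a member disjoint from $[T_0]$.}
\end{equation}

Next we define the largeness notion for our forcing. For a finite list $\Lambda$ of slots, let $\cH(\Lambda)$ be the set of tuples that assign to each slot a labelled tree on it. The slots are independent of one another, even if their strings are comparable. An \emph{option} $F$ over $\Lambda$ assigns to each slot a finite initial segment, with labels, of such a tree. Let $\cH_F$ be the set of members of $\cH(\Lambda)$ with initial segment $F$. These clopen sets form a countable base of a Polish topology.

The labelled leaves of $F$ form a list $\Lambda_F$ of slots, and we identify $\cH_F$ with $\cH(\Lambda_F)$. Above each slot of $\Lambda$, exactly one leaf of $F$ has the label of that slot. We call it the \emph{main} leaf. The other leaves are \emph{side} leaves, and they have smaller labels.

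A \emph{reservoir} $Y$ for $\Lambda$ assigns to each slot $(\tau,\alpha)$ a pruned tree above $\tau$. It is an \emph{$\eta$-reservoir} if each of these trees has density at least $\eta$ at its root. It is \emph{everywhere positive} if they have positive density at all their nodes. Inclusions such as $H\subseteq Y$ are read slot by slot and ignore labels. Throughout, $\Xi$ denotes a space of the form $\cH(\Lambda')$. For $\cA\subseteq\Xi\times\cH(\Lambda)$ and $\eta>0$, put
$$
Q^\eta_\Lambda\cA=\{\xi\in\Xi:\ (\exists\text{ $\eta$-reservoir }Y)(\forall H\subseteq Y)\ (\xi,H)\in\cA\}.
$$
A closed set $\cA\subseteq\cH(\Lambda)$ is \emph{$\eta$-large} in an enumeration $s_1,\dots,s_k$ of $\Lambda$ if
$$
Q^\eta_{s_1}\cdots Q^\eta_{s_k}\cA\neq\emptyset .
$$
Here the reservoir for $s_i$ may depend on the entire trees chosen on $s_1,\dots,s_{i-1}$. This is how we allow for instances computed from earlier solutions.

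We call $\cA$ \emph{large} if it is $3/4$-large in some enumeration, and \emph{large above $F$} if $\cA\cap\cH_F$ is large in $\cH(\Lambda_F)$. A set is \emph{small} if it is covered by countably many closed sets, none of which is large above any option. From now on, \emph{almost all} means all outside a small set. Three facts follow directly from the definitions. A small set stays small when it is restricted to $\cH_F$ and viewed in $\cH(\Lambda_F)$. In the one-point space $\cH(\emptyset)$, only the empty set is small. Finally,
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if a countable union of closed sets is not small, then one of them is large above some option.}
\end{equation}

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item If $\cA$ is closed, so is $Q^\eta_\Lambda\cA$. For rational $\eta$ the same holds, uniformly, for $\Pi^0_1$ sets.
\item If two closed sets are $3/4$-large in the same enumeration, their intersection is $1/2$-large in it.
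\item Let $\cN\subseteq\Xi\times\cH(\Lambda)$ be small. Then for almost every $\xi$ and for every everywhere positive reservoir $Y$, the section $\cN_\xi$ is meager in the space $\{H:H\subseteq Y\}$.
\item Let $\cA,\cA'$ be closed, with $\cA\setminus\cA'$ small. If $\cA$ is $\eta$-large, then so is $\cA'$, in the same enumeration. In particular, a large set is not small.
\item Almost every $H\in\cH(\Lambda)$ consists of full trees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An option contained in a reservoir $Y$ extends to some $H\subseteq Y$, because $Y$ is pruned. So $\xi\notin Q^\eta_\Lambda\cA$ iff every $\eta$-reservoir contains an option $F$ such that $\cV\times\cH_F$ misses $\cA$ for some basic open $\cV\ni\xi$. The $\eta$-reservoirs form a compact class, which is $\Pi^0_1$ for rational $\eta$. Hence this condition on $\xi$ is open, and it is effectively open in the effective case.

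(2) Intersecting the path sets of two reservoirs gives $Q^{3/4}_s\cA\cap Q^{3/4}_s\cA'\subseteq Q^{1/2}_s(\cA\cap\cA')$. Apply this to each slot in turn.

(3) It suffices to treat a closed set $\cD$ that is large above no option. For each option $F$ over $\Lambda$, consider the closed set
$$
\cD_F=Q^{3/4}_{\Lambda_F}\bigl(\cD\cap(\Xi\times\cH_F)\bigr)\subseteq\Xi .
$$
If $\cD_F$ were large above an option $F_0$, then $\cD$ would be large above $(F_0,F)$, with the leaves of $F$ enumerated last. So almost every $\xi$ lies in no $\cD_F$.

Suppose that $Y$ is everywhere positive and $\cD_\xi$ has nonempty interior in $\{H:H\subseteq Y\}$. Then for some option $F\subseteq Y$, it contains all $H\subseteq Y$ in $\cH_F$. By the Lebesgue Density Theorem we can prolong the leaves of $F$, without splitting, to nodes at which $Y$ has density at least $3/4$. The resulting option $F'$ has $\xi\in\cD_{F'}$. So for almost every $\xi$ the section $\cD_\xi$ is nowhere dense, for all such $Y$.

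(4) We show that $Q^\eta_s\cA\setminus Q^\eta_s\cA'$ is small, where $s$ is the last slot. Let $\xi\in Q^\eta_s\cA$ satisfy (3) for $\cN=\cA\setminus\cA'$, and let $Y$ witness $\xi\in Q^\eta_s\cA$. After deleting the nodes of density $0$, we may assume that $Y$ is everywhere positive. The closed set $\cA'_\xi$ contains comeager many $H\subseteq Y$, hence all of them, so $\xi\in Q^\eta_s\cA'$. Repeating the argument for the other slots, we reach the one-point space, where the small difference is empty.

(5) The tuples that are not full form a countable union of closed sets. An everywhere positive reservoir has no isolated path, so it contains a full labelled tree on the given slot. Choosing such trees slot by slot, we see that a closed set which is large above some option has a full member.
\end{proof}

We need a compact supply of everywhere positive reservoirs. For $\theta>0$, let $\cY_\theta$ be the set of reservoirs for $\Lambda$ in which the tree $Y$ on each slot $(\tau,\alpha)$ satisfies
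$$
\mu_\tau([Y]\cap[\sigma])\geq\rho(\sigma):=\theta\,4^{|\tau|-|\sigma|-1}\qquad\text{for all }\sigma\in Y .
$$
This set is compact, since $\mu_\tau([Y]\cap[\sigma])$ is upper semicontinuous in $Y$. The following is a form of a lemma of Ku\v{c}era \cite{Kucera}.

\begin{lemma}\label{lem:kucera}
Suppose that for each slot $(\tau,\alpha)$ we are given a closed subset of $[\tau]$ of $\mu_\tau$-measure at least $\theta$. Then some reservoir in $\cY_\theta$ has all its paths in these sets.
\end{lemma}

\begin{proof}
Fix a slot. Among the subtrees $Y$ of the tree of the given closed set, choose one that maximizes the upper semicontinuous function $\mu_\tau([Y])-\sum_{\sigma\in Y}\rho(\sigma)$. The sum of $\rho$ over all extensions of $\tau$ is $\theta/2$, so the maximum is positive and $Y$ is nonempty. Deleting a node $\sigma$ and its extensions cannot increase the function, so $\mu_\tau([Y]\cap[\sigma])\geq\rho(\sigma)$.
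\end{proof}

A \emph{$\theta$-list} is a finite set $L$ of options such that each reservoir in $\cY_\theta$ contains a member of $L$. The option consisting of the roots alone forms a $\theta$-list by itself. A \emph{rectangle} is a set $\cV\times\cH_F$ with $\cV\subseteq\Xi$ basic open.

\begin{lemma}\label{lem:list}
Let $\cU\subseteq\Xi$ be open and let $L$ be a $\theta$-list. Let $\cC$ be a family of rectangles, closed under passing to smaller rectangles, which covers almost all of $\cU\times\cH_F$ for each $F\in L$. Then almost every $\xi\in\cU$ has a basic neighborhood $\cV\subseteq\cU$ and a $\theta$-list $L'$ such that $\cV\times\cH_F\in\cC$ for all $F\in L'$.
\end{lemma}

\begin{proof}
Let $\xi\in\cU$ satisfy Lemma \ref{lem:basic}(3) for the uncovered part of $\bigcup_{F\in L}\cU\times\cH_F$. Each $Y\in\cY_\theta$ contains a member of $L$. By the Baire category theorem there is $H\subseteq Y$ such that $(\xi,H)$ lies in a rectangle $\cV_Y\times\cH_{F_Y}\in\cC$. Then $F_Y\subseteq Y$. Containing $F_Y$ is a clopen condition on reservoirs, so by compactness finitely many of the $F_Y$ form a $\theta$-list. Take $\cV$ inside $\cU$ and the corresponding sets $\cV_Y$.
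\end{proof}

We can now state the main result of this section. No effectivity is assumed of $\cP$.

\begin{theorem}\label{thm:key}
Let $\delta>1$ be a countable power of $\omega$, let $\Lambda$ be a list of slots with labels below $\delta$, and let $\cP\subseteq\cH(\Lambda)$ be closed and large. For every Turing functional $\Phi$, the set
$$
\{H\in\cP:\Phi(H)\text{ is not a $\delta$-ranked subtree of }T_0\}
$$
is not small.
\end{theorem}

\begin{proof}
Think of an opponent who is shown a clopen set $W$ and then chooses the reservoirs, one after another, so that the output of $\Phi$ misses $W$. We shall find sets $W$ of arbitrarily small measure against which the opponent fails, by choosing $W$ at random.

A \emph{system} on $\Xi$ assigns to each clopen $W\subseteq2^\omega$ a closed set $\cB(W)\subseteq\Xi$, in such a way that $W\subseteq W'$ implies $\cB(W')\subseteq\cB(W)$. We read $\xi\in\cB(W)$ as saying that $W$ can be avoided at $\xi$. If $\cB$ is a system on a product $\Xi\times\cH(\Lambda)$, then $W\mapsto Q^\eta_\Lambda\cB(W)$ is a system on $\Xi$.

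Let $\bT=\mathbb{R}/\mathbb{Z}$, with $\|\cdot\|$ the distance to $0$. Let $\Gamma$ be the group of locally constant functions $2^\omega\to\bT$. For $f\in\Gamma$ and $\epsilon>0$, define the clopen set
$$
W_\epsilon(f)=\{x\in2^\omega:\|f(x)\|\leq\epsilon\}.
$$
A \emph{grid} is a finite subgroup $A$ of $\Gamma$. Let $R(\cB,A,\epsilon,p)$ be the set of pairs $(\xi,E)$, with $\xi\in\Xi$ and $E\subseteq2^\omega$ clopen, such that
\begin{equation}\label{eq:R}
\bigl|\{a\in A:\xi\in\cB(W_\epsilon(c+a)\setminus E)\}\bigr|\leq p|A|\qquad\text{for every }c\in\Gamma .
\end{equation}
Splitting into cosets shows that this remains true when $A$ is replaced by a larger grid.

We need \eqref{eq:R} to survive repeated small enlargements of $E$. Call a clopen set \emph{$(t,n)$-thin} if it is a union of at most $t$ cylinders $[\sigma]$ with $|\sigma|\geq n$. Let $R$ be any set of pairs $(\xi,E)$, and let $\cU\subseteq\Xi$ be open. By recursion on the ordinal $\beta$, we say that $R$ \emph{persists to depth $\beta$ on $(\cU,E)$} if:
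\begin{enumerate}
\item[(a)] $(\xi,E)\in R$ for almost all $\xi\in\cU$;
\item[(b)] for all $\gamma<\beta$ and $t\in\omega$, almost every $\xi\in\cU$ has a neighborhood $\cV$ and an $n$ such that $R$ persists to depth $\gamma$ on $(\cV,E\cup D)$ for every $(t,n)$-thin $D$.
\end{enumerate}
The following facts are immediate by induction on $\beta$.
\begin{enumerate}
\item[(P1)] Persistence is preserved if we lower $\beta$, shrink $\cU$, or replace $R$ by a set containing all $(\xi,E')\in R$ with $\xi\in\cU$.
\item[(P2)] If finitely many sets persist to depth $\beta$ on $(\cU,E)$, so does their intersection.
\item[(P3)] If $R$ persists to depth $\beta$ on $(\cU,E\cup D)$, then the set $\{(\xi,E'):(\xi,E'\cup D)\in R\}$ persists to depth $\beta$ on $(\cU,E)$.
\end{enumerate}

A system $\cB$ is \emph{$(\epsilon,\beta)$-thick on $\cU$} if, for every $p>0$, almost every $\xi\in\cU$ has a neighborhood $\cV$ and a grid $A$ such that $R(\cB,A,\epsilon,p)$ persists to depth $\beta$ on $(\cV,\emptyset)$. Thickness passes to finite unions:
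\begin{equation}\label{eq:union}
\parbox{0.8\textwidth}{If $\cB_1,\dots,\cB_m$ are $(\epsilon,\beta)$-thick on $\cU$, and $\cB(W)\cap\cU\subseteq\bigcup_i\cB_i(W)$ for all $W$, then $\cB$ is $(\epsilon,\beta)$-thick on $\cU$.}
\end{equation}
To see this, use $p/m$ for each $\cB_i$, take the sum of the $m$ grids, and apply (P2) and (P1).

The first lemma removes a quantifier when one grid works for all choices of trees. It costs no depth.

\begin{lemma}\label{lem:pieces}
Let $\Lambda$ have $k$ slots, and let $\cB$ be a system on $\Xi\times\cH(\Lambda)$. If $R=R(\cB,A,\epsilon,\eta^k/4)$ persists to depth $\beta$ on $(\cU\times\cH(\Lambda),\emptyset)$, then $R'=R(Q^\eta_\Lambda\cB,A,\epsilon,1/2)$ persists to depth $\beta$ on $(\cU,\emptyset)$.
\end{lemma}

\begin{proof}
Let $\theta=\eta^k2^{-|A|-1}$. We prove the following more general statement by induction on $\beta$, for all $\cU$ and $E$. If $L$ is a $\theta$-list and $R$ persists to depth $\beta$ on $(\cU\times\cH_F,E)$ for each $F\in L$, then $R'$ persists to depth $\beta$ on $(\cU,E)$.

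For (a), let $\xi\in\cU$ satisfy Lemma \ref{lem:basic}(3) for the small set of points of $\bigcup_{F\in L}\cU\times\cH_F$ whose pair with $E$ is not in $R$. Suppose that $(\xi,E)\notin R'$. Then there are $c\in\Gamma$ and $A_0\subseteq A$ with $|A_0|>|A|/2$, and for each $a\in A_0$ an $\eta$-reservoir $Y^a$, such that
$$
(\xi,H)\in\cB(W_\epsilon(c+a)\setminus E)\qquad\text{for all }H\subseteq Y^a .
$$
Let $Z_a$ be the product of the $k$ path sets of $Y^a$. In the product of the measures $\mu_\tau$, it has measure at least $\eta^k$. So the points that lie in at least $\eta^k|A_0|/2$ of the sets $Z_a$ have measure at least $\eta^k/2$. As $A_0$ has at most $2^{|A|}$ subsets, there is $S\subseteq A_0$ such that $|S|>\eta^k|A|/4$ and $\bigcap_{a\in S}Z_a$ has measure at least $\theta$.

This intersection is a product of $k$ closed sets, each of measure at least $\theta$. By Lemma \ref{lem:kucera}, some $Y\in\cY_\theta$ is contained in $Y^a$ for all $a\in S$. This $Y$ contains a member of $L$. By the choice of $\xi$, there is $H\subseteq Y$ with $((\xi,H),E)\in R$. But $(\xi,H)\in\cB(W_\epsilon(c+a)\setminus E)$ for all $a\in S$, which contradicts the size of $S$.

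For (b), fix $\gamma<\beta$ and $t$. Consider the rectangles for which there is $n$ such that $R$ persists to depth $\gamma$ on the rectangle and $E\cup D$, for all $(t,n)$-thin $D$. They cover almost all of $\cU\times\cH_F$ for $F\in L$. By Lemma \ref{lem:list}, almost every $\xi\in\cU$ has a neighborhood $\cV$ and a $\theta$-list $L'$ such that $\cV\times\cH_F$ is such a rectangle for all $F\in L'$. Take the largest of the finitely many $n$ involved, and apply the induction hypothesis to $\cV$, $L'$ and each $E\cup D$.
\end{proof}

The second lemma improves the bound $1/2$ to any positive bound, at the cost of one level of depth. The point is that the number $t$ in its proof does not depend on the dimension of the torus.

\begin{lemma}\label{lem:amplify}
If $R=R(\cB,A,\epsilon,1/2)$ persists to depth $\beta+1$ on $(\cU,\emptyset)$, then $\cB$ is $(\epsilon',\beta)$-thick on $\cU$ for every $\epsilon'>\epsilon$.
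\end{lemma}

\begin{proof}
Fix $0<p\leq1$ and let $\kappa=(\epsilon'-\epsilon)/2$. Choose integers $M\geq\max\{2,1/\kappa\}$ and $t\geq|A|/(p\kappa^2)$. Almost every point of $\cU$ has a neighborhood $\cV$ and an $n$ as in (b), for this $t$ and for $\gamma=\beta$. Increasing $n$, we may assume that the members of $A$ are constant on the cylinders of length $n$. Identify the functions that are constant on these cylinders with the torus $\bT^{2^n}$. Let $A'$ be the grid of those with values in $\frac1M\mathbb{Z}/\mathbb{Z}$.

Let $R_1$ be the set of $(\xi,E)$ such that $(\xi,E\cup D)\in R$ whenever $D$ is a union of at most $t$ cylinders of length $n$. By (P3) and (P2), $R_1$ persists to depth $\beta$ on $(\cV,\emptyset)$. By (P1), it suffices to show that $R_1\subseteq R(\cB,A',\epsilon',p)$.

Suppose that $(\xi,E)\notin R(\cB,A',\epsilon',p)$. Then there is $c\in\Gamma$ such that $\xi\in\cB(W_{\epsilon'}(c+a')\setminus E)$ for more than $p|A'|$ elements $a'\in A'$. Let $Z\subseteq\bT^{2^n}$ be the union of the closed cubes of side $1/M$ centered at these elements. Then $Z$ has Haar measure greater than $p$, and
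\begin{equation}\label{eq:Z}
\xi\in\cB(W_{\epsilon+\kappa}(c+w)\setminus E)\qquad\text{for all }w\in Z .
\end{equation}

Let $g(u)$ be the Euclidean distance from $u$ to $Z$. This function is $1$-Lipschitz. The Poincar\'e inequality on the torus, which follows from Parseval's identity, gives
$$
\operatorname{Var}g\leq\frac1{4\pi^2}\int|\nabla g|^2\leq\frac1{4\pi^2}.
$$
Since $g$ vanishes on $Z$, we have $p(\int g)^2\leq\operatorname{Var}g$. Therefore $\int g^2\leq(1+1/p)/(4\pi^2)\leq1/p$. By translation invariance, there is $u\in\bT^{2^n}$ with
$$
\sum_{a\in A}g(u+a)^2\leq|A|/p .
$$
For $a\in A$, let $w_a\in Z$ be a point nearest to $u+a$. Let $D$ be the union of those cylinders of length $n$ on which $\|u+a-w_a\|>\kappa$ for some $a\in A$. There are at most $|A|/(p\kappa^2)\leq t$ of them. For every $a\in A$,
$$
W_\epsilon(c+u+a)\setminus(E\cup D)\subseteq W_{\epsilon+\kappa}(c+w_a)\setminus E .
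$$
By \eqref{eq:Z}, $\xi\in\cB(W_\epsilon(c+u+a)\setminus(E\cup D))$ for every $a\in A$. So $(\xi,E\cup D)\notin R$, and hence $(\xi,E)\notin R_1$.
\end{proof}

The third lemma removes a quantifier in general. This is where we use that side leaves have smaller labels.

\begin{lemma}\label{lem:elim}
Suppose that all labels in $\Lambda$ are at most $\alpha$, and that $\cB$ is $(\epsilon,\beta+\alpha+1)$-thick on $\cU\times\cH(\Lambda)$. Then $Q^\eta_\Lambda\cB$ is $(\epsilon',\beta)$-thick on $\cU$ for all $\eta>0$ and $\epsilon'>\epsilon$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Let $\Lambda$ have $k$ slots, and let $p=(\eta/2)^k/4$. By thickness and Lemma \ref{lem:list}, almost every point of $\cU$ has a basic neighborhood $\cV$ and an $\eta/2$-list $L$ with the following property. For each $F\in L$ there is a grid $A_F$ such that $R(\cB,A_F,\epsilon,p)$ persists to depth $\beta+\alpha+1$ on $(\cV\times\cH_F,\emptyset)$. There are only countably many basic open sets, so it suffices to prove that $Q^\eta_\Lambda\cB$ is $(\epsilon',\beta)$-thick on each such $\cV$.

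Fix $F\in L$. Let $\Lambda_1$ list its side leaves and $\Lambda_2$ its $k$ main leaves. Let $\cB_F$ be the restriction of $\cB$ to
$$
\Xi\times\cH_F=\bigl(\Xi\times\cH(\Lambda_1)\bigr)\times\cH(\Lambda_2).
$$
By Lemmata \ref{lem:pieces} and \ref{lem:amplify}, the system $Q^{\eta/2}_{\Lambda_2}\cB_F$ is $(\epsilon_1,\beta+\alpha)$-thick on $\cV\times\cH(\Lambda_1)$ for every $\epsilon_1>\epsilon$. We claim that
$$
\cB'_F=Q^{\eta/2}_{\Lambda_1}Q^{\eta/2}_{\Lambda_2}\cB_F
$$
is $(\epsilon',\beta)$-thick on $\cV$. If $\Lambda_1$ is empty, take $\epsilon_1=\epsilon'$. Otherwise the largest label $\alpha'$ in $\Lambda_1$ is less than $\alpha$, so $\beta+\alpha'+1\leq\beta+\alpha$. The induction hypothesis then applies, with any $\epsilon_1\in(\epsilon,\epsilon')$.

By \eqref{eq:union}, it remains to show that $Q^\eta_\Lambda\cB(W)\subseteq\bigcup_{F\in L}\cB'_F(W)$. Let the $\eta$-reservoir $Y$ witness $\xi\in Q^\eta_\Lambda\cB(W)$. Fix a slot $(\tau,\cdot)$, and consider the minimal nodes above $\tau$ at which $Y$ has density less than $\eta/2$. Their cylinders are disjoint, so the paths of $Y$ through them have $\mu_\tau$-measure at most $\eta/2$. The other paths of $Y$ form a closed set of $\mu_\tau$-measure at least $\eta/2$.

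By Lemma \ref{lem:kucera}, some reservoir in $\cY_{\eta/2}$ has all its paths in these closed sets, and it contains some $F\in L$. Thus $F\subseteq Y$, and $Y$ has density at least $\eta/2$ at every leaf of $F$. The parts of $Y$ above these leaves witness $\xi\in\cB'_F(W)$.
\end{proof}

We return to the theorem. Suppose for a contradiction that $\Phi(H)$ is a $\delta$-ranked subtree of $T_0$ for almost all $H\in\cP$. For clopen $W$, let $\cA(W)$ be the set of $H\in\cH(\Lambda)$ such that $\Phi(H)$ puts no string $\sigma$ with $[\sigma]\subseteq W$ into its tree. This set is $\Pi^0_1$, uniformly in $W$. Define a system by $\cB(W)=\cP\cap\cA(W)$.

\begin{lemma}\label{lem:base}
$\cB$ is $(\epsilon,\beta)$-thick on $\cH(\Lambda)$ for all $\epsilon>0$ and $\beta<\delta$.
\end{lemma}

\begin{proof}
On an open set disjoint from $\cP$, condition \eqref{eq:R} always holds, so it persists to every depth. Hence we need only consider points of $\cP$.

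Given $p>0$, choose integers $M\geq1/\epsilon$ and $N$ with $(1-1/M)^N\leq p$. For $\ell\in\omega$, let $A_\ell$ be the grid of functions with values in $\frac1M\mathbb{Z}/\mathbb{Z}$ that are constant on the cylinders of length $\ell$. We prove the following claim by induction on $\beta$. Suppose that $\sigma_1,\dots,\sigma_N$ extend distinct strings of length $\ell$, that each $[\sigma_i]$ is disjoint from $E$, and that for all $H\in\cU$ the computation $\Phi(H)$ puts each $\sigma_i$ into its tree with a label $\geq\beta$. Then $R(\cB,A_\ell,\epsilon,p)$ persists to depth $\beta$ on $(\cU,E)$.

Let $H\in\cU\cap\cP$ be such that $\Phi(H)$ is $\delta$-ranked. For (a), choose paths $x_i\in[\sigma_i]$ of $\Phi(H)$. If $H\in\cB(W_\epsilon(c+a)\setminus E)$, then no $x_i$ lies in $W_\epsilon(c+a)$. For fixed $c$ and uniformly random $a\in A_\ell$, the events $x_i\in W_\epsilon(c+a)$ are independent, and each has probability at least $1/M$. This gives \eqref{eq:R}.

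For (b), fix $\gamma<\beta$ and $t$. For each $i$, the tree $\Phi(H)$ contains $t+1$ extensions of $\sigma_i$ of equal length with labels $\geq\gamma$. Let $n$ bound all their lengths, and let $\cV$ be a neighborhood of $H$ on which these computations are preserved. If $D$ is $(t,n)$-thin, then for each $i$ one of the $t+1$ extensions has its cylinder disjoint from $D$. The induction hypothesis applies to these extensions, $\cV$ and $E\cup D$. This proves the claim.

Finally, let $\beta<\delta$. For almost every $H\in\cP$, some level $\ell$ of $\Phi(H)$ has $N$ nodes with labels $\geq\beta$. The claim applies on a neighborhood of $H$, with $E=\emptyset$.
\end{proof}

Let $\cP$ be $3/4$-large in the enumeration $s_1,\dots,s_k$, and let $\alpha_i$ be the label of $s_i$. Since $\delta>1$ is a power of $\omega$,
$$
(\alpha_1+1)+\dots+(\alpha_k+1)<\delta .
$$
Fix $0<\epsilon<1/2$. Start from Lemma \ref{lem:base} with this sum as the depth and with $\epsilon/2$ in place of $\epsilon$. Apply Lemma \ref{lem:elim} to $s_k,\dots,s_1$ in turn, with $\eta=1/2$. We find that $Q^{1/2}_{s_1}\cdots Q^{1/2}_{s_k}\cB$ is $(\epsilon,0)$-thick on the one-point space. So there is a grid $A$ such that, for every $c\in\Gamma$, at least half of the $a\in A$ satisfy
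\begin{equation}\label{eq:notlarge}
\cP\cap\cA(W_\epsilon(c+a))\text{ is not $1/2$-large in the enumeration }s_1,\dots,s_k .
\end{equation}
For a uniformly random constant function $c$, the expected measure of $W_\epsilon(c+a)$ is $2\epsilon$. Choose $c$ so that the average of this measure over $a\in A$ is at most $2\epsilon$. Then some $a$ satisfies both \eqref{eq:notlarge} and $\mu(W_\epsilon(c+a))\leq4\epsilon$. By Lemma \ref{lem:basic}(2), $\cA(W_\epsilon(c+a))$ is not $3/4$-large in the enumeration.

Consider the family of clopen $W$ such that $\cA(W)$ is not $3/4$-large in the enumeration $s_1,\dots,s_k$. Its definition does not involve $\cP$, and it is c.e.\ by Lemma \ref{lem:basic}(1). We have shown that it has members of arbitrarily small measure. By \eqref{eq:T0}, it has a member $W$ disjoint from $[T_0]$.

If $\Phi(H)$ is a pruned subtree of $T_0$, then $H\in\cA(W)$. So $\cP\setminus\cA(W)$ is small. By Lemma \ref{lem:basic}(4), $\cA(W)$ is $3/4$-large in the enumeration. This contradiction proves Theorem \ref{thm:key}.
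\end{proof}

If the labels are hidden from the functional, the same theorem yields uncountable sets. The tree $T$ below is arbitrary, as in the cone avoidance theorem of \cite{CLWY}.

\begin{corollary}\label{cor:uncountable}
Every positive tree $T$ has a pruned subtree with continuum many paths that computes no perfect subtree of $T_0$.
\end{corollary}

\begin{proof}
A condition consists of a finite tree $F$, a list $\Lambda$ of its leaves with labels $\leq\omega$, and a closed class $\cP$ of unlabelled pruned subtrees of $T$ with initial segment $F$. We require that some leaf has label $\omega$, and that the set of $H\in\cH(\Lambda)$ whose union with $F$ lies in $\cP$ is large. The Lebesgue Density Theorem gives a condition with one leaf.

Given $\Phi$, the pruned trees $G$ for which $\Phi(G)$ is not a perfect subtree of $T_0$ form a countable union of closed classes. By Theorem \ref{thm:key} with $\delta=\omega^2$ and by \eqref{eq:star}, some extension has its class inside this union. Each leaf labelled $\omega$ is prolonged to a leaf labelled $\omega$ in this extension.

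We can also split a given leaf $s=(\tau,\omega)$ into two leaves labelled $\omega$. Write the enumeration that witnesses largeness as $\Lambda_1,s,\Lambda_2$, and apply the operators $Q^{3/4}$ for the slots of $\Lambda_2$. As in Lemma \ref{lem:basic}(1), this leaves a closed set $\cA$ of pairs $(\xi,H)$, where $\xi\in\cH(\Lambda_1)$ and $H$ is an unlabelled pruned tree above $\tau$. For a large set of $\xi$, there is a $3/4$-reservoir $Y$ such that $\cA_\xi$ contains every $H\subseteq Y$ that underlies a labelled tree on $s$. Any finite tree above $\tau$ can be labelled as an option over $s$, by giving its side branches sufficiently large finite labels. Since $\cA_\xi$ is closed, it therefore contains all pruned $H\subseteq Y$ above $\tau$.

Choose incomparable $\sigma_0,\sigma_1\in Y$ at which $Y$ has density at least $3/4$. Then $\xi$ has a $3/4$-reservoir for $(\sigma_0,\omega),(\sigma_1,\omega)$ all of whose labelled subtrees, joined to $\tau$, lie in $\cA_\xi$. For fixed $\sigma_0,\sigma_1$, the $\xi$ with this property form a closed set. By Lemma \ref{lem:basic}(4) and \eqref{eq:star}, one of these sets is large above some option over $\Lambda_1$. This gives the required extension.

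Build a sequence of conditions that handles every $\Phi$ and eventually splits every leaf labelled $\omega$. By compactness, some tree $G$ lies in all the classes. The leaves labelled $\omega$ generate a perfect subtree of $G$, so $G$ has continuum many paths.
\end{proof}

By \cite[Corollary 1.12]{BW}, a perfect tree all of whose paths are Martin-L\"of random computes a perfect subtree of every computable positive tree. So the tree of Corollary \ref{cor:uncountable} computes no perfect tree of random paths, with no restriction on the use (compare \cite{BZ}).

\section{Scattered Sets and Reverse Mathematics}\label{s:rm}

For a computable well-order with greatest element $\alpha$, the principle $\PP_\alpha$ states that every positive tree has a subtree which is an $\alpha$-tree with labels from that order. The labels are part of the solution. A perfect tree computes an $\alpha$-tree inside itself. An $\alpha$-tree computes a $\beta$-tree inside itself for each $\beta<\alpha$ in the same order: keep the part above a node labelled $\beta$, and relabel the stem. So in $\omega$-models of $\RCA$ we have
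$$
\PP\to\PP_\alpha\to\PP_\beta\qquad(\beta<\alpha).
$$

\begin{theorem}\label{thm:ideal}
Let $\delta>1$ be a countable power of $\omega$. There is a Turing ideal $\cI$ such that:
\begin{enumerate}
\item $\cI$ satisfies $\PP_\alpha$ for every computable well-order with greatest element $\alpha<\delta$;
\item $\cI$ contains no $\delta$-ranked subtree of $T_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We build labelled trees $G_0,G_1,\dots$ simultaneously. A condition is a triple $(\Lambda,F,\cP)$, where
\begin{itemize}
\item $\Lambda$ is a list of slots $(\emptyset,\alpha_0),\dots,(\emptyset,\alpha_{m-1})$ with all $\alpha_j<\delta$;
\item $F$ is an option over $\Lambda$;
\item $\cP\subseteq\cH_F$ is closed and large above $F$.
\end{itemize}
An extension may append slots to $\Lambda$ and prolong $F$, and its class must project into $\cP$. We start with the empty list. Below, smallness is computed in $\cH(\Lambda_F)$. By \eqref{eq:star}, if a countable union of closed subsets of $\cP$ is not small, then some extension has its class inside one of them. We use three kinds of steps.

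\emph{Fullness.} Let $j<m$. The full labelled trees on the $j$-th slot form an intersection of open sets $O_0,O_1,\dots$. By Lemma \ref{lem:basic}(4) and (5), the set $\{H\in\cP:H_j\in O_n\}$ is not small. It is a countable union of closed sets, on each of which $H_j$ is determined up to length $n$. So some extension determines $H_j$ up to length $n$ and ensures $H_j\in O_n$.

\emph{Diagonalization.} Let $\Phi$ be a functional that reads some of the first $m$ trees. The $H\in\cP$ for which $\Phi(H)$ is not a $\delta$-ranked subtree of $T_0$ form a countable union of closed sets. By Theorem \ref{thm:key}, applied to $\Lambda_F$, this union is not small. So there is an extension on whose class $\Phi(H)$ is never such a tree.

\emph{A new solution.} Let $\Psi$ be a functional that reads some of the first $m$ trees, let $i\in\omega$, and let $\alpha<\delta$ be the greatest element of a computable well-order. Call $n$ \emph{acceptable} for $H$ if $\Psi(H)$ converges on all strings of length at most $n$ and defines on them a tree with at least $2^{n-i}$ nodes of length $n$. Let
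$$
C^H=\{x\in2^\omega:x\upharpoonright n\in\Psi(H)\text{ for all $n$ acceptable for }H\}.
$$
Then $C^H$ is closed and $\mu(C^H)\geq2^{-i}$ for every $H$. If $\Psi(H)$ is a tree whose paths have measure at least $2^{-i}$, then $C^H=[\Psi(H)]$. Append the slot $s=(\emptyset,\alpha)$, and consider
$$
\cP^+=\{(H,H')\in\cP\times\cH(s):[H']\subseteq C^H\}.
$$
This set is closed, because acceptability of $n$ is an open condition on $H$ and $H'$ is pruned. For each $H\in\cP$, the strings $\sigma$ with $\mu_\sigma(C^H)>0$ form an everywhere positive reservoir $Y$, and the section $\cP^+_H$ contains every $H'\subseteq Y$. Since $\cP$ is not small, Lemma \ref{lem:basic}(3) shows that $\cP^+$ is not small. So some extension has its class inside $\cP^+$.

There are countably many steps to perform. Carry out each of them at a stage when the trees it mentions have been introduced. The fullness steps make the $j$-th coordinate converge to an $\alpha_j$-tree $G_j$. The classes are closed and nonempty, so $(G_0,\dots,G_{m-1})$ lies in the class of every condition of the sequence that has $m$ slots. Let
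$$
\cI=\{X:X\leq_T G_0\oplus\dots\oplus G_m\text{ for some }m\}.
$$
The steps of the third kind give (1), and the diagonalization steps give (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), apply Theorem \ref{thm:ideal} with $\delta=\omega_1^{\mathrm{CK}}$, which is a power of $\omega$. A perfect subtree of $T_0$ computes a $\delta$-ranked one, so $\cI$ contains no perfect subtree of the computable positive tree $T_0$. On the other hand, $\cI$ satisfies $\PP_1$ and therefore $\PP^-$.

For (2), code the ordinals $\leq\delta$ by the computable well-order used to state $\PP_\delta$, and recall that every $\delta$-tree is $\delta$-ranked.
\end{proof}

\begin{corollary}
Let $\alpha\geq1$ and $\beta\geq\alpha\cdot\omega$ be computable. Then $\PP_\alpha$ does not imply $\PP_\beta$, even in $\omega$-models. Hence, along any computable well-order, the principles
$$
\PP_1,\ \PP_\omega,\ \PP_{\omega^2},\ \dots,\ \PP_{\omega^\gamma},\ \dots
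$$
increase strictly in strength over $\omega$-models, and all lie strictly between $\WWKL$ and $\PP$.
\end{corollary}

\begin{proof}
The ordinal $\delta=\alpha\cdot\omega$ is a power of $\omega$ with $\alpha<\delta\leq\beta$, and $\PP_\beta$ implies $\PP_\delta$ in $\omega$-models. Apply Theorem \ref{thm:main}. The lower bound is strict because $\WWKL$ does not imply $\PP^-$ in $\omega$-models \cite{BW}.
\end{proof}

\section{Questions}\label{s:q}

Each application of $\PP_\alpha$ uses up $\alpha+1$ levels of depth in Lemma \ref{lem:elim}. We do not know whether this loss reflects a real gain from repeated applications.

\begin{question}
Is there a computable $\alpha\geq1$ such that $\PP_\alpha$ implies $\PP_{\alpha+1}$ over $\RCA$? In particular, does $\PP^-$ imply $\PP_2$?
\end{question}

The induction in Lemma \ref{lem:elim} needs the labels to be well-ordered in reality, and not only in the model.

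\begin{question}
Does the single sentence ``$\PP_\alpha$ holds for every well-order $\alpha$'' imply $\PP$ over $\RCA$?
\end{question}

In \cite{CLWY} the perfect subset principle is also considered for larger pointclasses. Our conditions are closed sets, so they do not cover instances that depend on the jump of an earlier solution.

\begin{question}
Does $\PP^-$ for positive $\Pi^0_2$ sets imply $\PP$ for closed sets over $\RCA$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BW}
G.~Barmpalias and W.~Wang,
\emph{Pathwise-randomness and models of second-order arithmetic},
Inform. and Comput. \textbf{299} (2024), Paper No.~105181; arXiv:2104.12066.

\bibitem{BZ}
G.~Barmpalias and X.~Zhang,
\emph{Growth and irreducibility in path-incompressible trees},
Inform. and Comput. \textbf{297} (2024), Paper No.~105136.

\bibitem{CLWY}
C.~T.~Chong, W.~Li, W.~Wang and Y.~Yang,
\emph{On the computability of perfect subsets of sets with positive measure},
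Proc. Amer. Math. Soc. \textbf{147} (2019), 4021--4028.

\bibitem{DH}
R.~G.~Downey and D.~R.~Hirschfeldt,
\emph{Algorithmic Randomness and Complexity},
Springer, 2010.

\bibitem{GMN}
N.~Greenberg, J.~S.~Miller and A.~Nies,
\emph{Highness properties close to PA completeness},
Israel J. Math. \textbf{244} (2021), 419--465.

\bibitem{HJS}
D.~R.~Hirschfeldt, C.~G.~Jockusch, Jr. and P.~E.~Schupp,
\emph{Coarse computability, the density metric, Hausdorff distances between Turing degrees, perfect trees, and reverse mathematics},
arXiv:2106.13118.

\bibitem{Kucera}
A.~Ku\v{c}era,
\emph{Measure, $\Pi^0_1$-classes and complete extensions of PA},
Recursion Theory Week, Lecture Notes in Math. 1141, Springer, 1985, 245--259.

\bibitem{Liu}
J.~Liu,
\emph{$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$},
J. Symbolic Logic \textbf{77} (2012), 609--620.

\bibitem{Simpson}
S.~G.~Simpson,
\emph{Subsystems of Second Order Arithmetic},
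second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
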